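\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Exp}{Exp}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[A sharp criterion for Poisson spikes]{Stochastic spikes of one-dimensional stochastic differential equations: a sharp criterion for the Poisson limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the strong noise limit of a diffusion with an attracting boundary point and a small repulsive perturbation. Bauer and Bernard conjectured that its hitting times converge to a mixture of a point mass and an exponential law. Kolb and Liesenfeld proved this under moment conditions on a cycle decomposition. We replace these conditions by one which is necessary and sufficient, and we determine the approximation error up to a universal factor. For smooth coefficients the conjectured limit holds unless the unperturbed drift and the noise both vanish to infinite order. For a given inward drift it holds for every noise coefficient if and only if the ratio of the two drift terms is monotone near the boundary. In general it fails: a single equation with smooth coefficients can have every Krein string as a scaling limit.
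\end{abstract}

\section{Introduction}

A quantum system which is monitored at a high rate stays near a pointer state most of the time and leaves it in short bursts, called spikes. Bauer and Bernard \cite{BB17} describe this by the limit $\lambda\to\infty$, $\ve\to0$ of
\begin{equation}\label{e:SDE}
dX_t=\frac{\lambda^2}{2}\bigl(\ve b_1(X_t)-b_2(X_t)\bigr)\,dt+\lambda\sigma(X_t)\,dB_t
\end{equation}
on the half line, where the origin attracts the solution if $\ve=0$. They treat the scale invariant coefficients $b_1=x^p$, $b_2=bx^{2k-1}$, $\sigma=x^k$. Under a suitable relation between $\lambda$ and $\ve$, hitting times then converge to a mixture of $\delta_0$ and an exponential law, and the spikes converge to a Poisson process. They conjecture the same behavior for general coefficients.

Kolb and Liesenfeld \cite{KL18} cut the path into cycles between two levels $\alpha(\ve)<\beta(\ve)$ and obtain this limit law from five hypotheses. Among them are the convergence of the mean cycle length and a uniform bound on its second moment. The two levels have to be found for each equation. The hypotheses are verified in \cite{KL18} for asymptotically linear coefficients and for $b_1=1$, $b_2=bx$, $\sigma=x^2$. Bernardin, Chetrite, Chhaibi, Najnudel and Pellegrini \cite{BCCNP} prove convergence of the whole graph for Lipschitz equations on an interval which correspond to $b_2=0$, and for an equation describing Rabi oscillations. More recent work \cite{SBDKC,BT25} concerns models with jump noise.

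Here we determine when the limit law holds for \eqref{e:SDE}. Theorem~\ref{t:main} gives a necessary and sufficient condition, which involves neither cycles nor moments. Theorem~\ref{t:true} derives it from a pointwise inequality between the coefficients. This settles all analytic equations with $b_1(0)>0$, among many others. Theorem~\ref{t:false} shows that smoothness alone does not suffice, and that all limits allowed by the general theory occur. Theorem~\ref{t:rate} bounds the error from above and from below.

Several of our tools are known. Spikes were related to Brownian excursions in \cite{BBT16,BB17}, and the coupling by a time change which we use is that of \cite{BCCNP}. Proposition~\ref{p:limits} is a variant of Stone's continuity theorem \cite{S63}; see \cite{K75,KW82} for its analytic counterpart for strings and \cite{C21} for a converse for regular diffusions. The upper bound in Theorem~\ref{t:rate} is of the kind known for aging distributions \cite{BG84,PR11}.

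Section 2 contains the notation and the results. In Section 3 we prove those which hold for arbitrary coefficients. Section 4 treats classes of coefficients, the equation of homodyne detection and the counterexamples.

\section{Scaling limits of hitting times and spikes}

We write $\P_x$ for the law of the solution started at $x$, $T_z$ for the hitting time of $z$, and $\Exp_\rho$ for the exponential law with rate $\rho$. Put
\begin{gather*}
A(x)=\int_x^1\frac{b_1}{\sigma^2},\qquad H(x)=\int_x^1\frac{b_2}{\sigma^2},\qquad V_\ve=\ve A-H,\qquad q(x)=\int_0^xe^{-H},\\
s_\ve(x)=q(1)+\int_1^xe^{V_\ve},\qquad m_\ve(dx)=\frac{2e^{-V_\ve(x)}}{\sigma^2(x)}\,dx,\qquad Z_\ve=m_\ve((0,1]).
\end{gather*}
The generator of $X$ is $\lambda^2\frac{d}{dm_\ve}\frac{d}{ds_\ve}$, and $s_\ve\to q$ locally uniformly on $(0,\infty)$. Throughout the paper we assume:
\begin{enumerate}[label=(S\arabic*)]
\item The functions $b_1,b_2,\sigma$ are continuous on $(0,\infty)$, $\sigma>0$ there, and $q(1)<\infty$.
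\item For small $\ve>0$, either $s_\ve(0+)=-\infty$, or $Z_\ve<\infty$ and $X$ is instantaneously reflected at $0$.
\end{enumerate}
The condition $q(1)<\infty$ says that $0$ is attracting for $\ve=0$. It is implied by hypothesis (B2) of \cite{KL18}, and it holds if $b_2\ge0$ near $0$.

A \emph{scaling sequence} is any sequence $(\ve_n,\lambda_n)$ with $\ve_n\to0$ and $\lambda_n\to\infty$. Let $\nu_n$ be the image of $\lambda_n^{-2}m_{\ve_n}$ under $s_{\ve_n}$, and let
\[
F_n(y)=\nu_n([y,q(1)])=\lambda_n^{-2}\,m_{\ve_n}\{x\le1: s_{\ve_n}(x)\ge y\}.
\]
A \emph{string} is a nonincreasing function $F:\R\to[0,\infty]$ which vanishes on $(0,\infty)$; its values at jumps are ignored. Put $l=\inf\{y:F(y)<\infty\}$. We identify $F$ with the measure $\nu$ which equals $-dF$ on $(l,\infty)$ and has an infinite atom at $l$ if $l>-\infty$. We write $\nu_n\to\nu$ if $F_n\to F$ at all continuity points of $F$. This convergence is metrizable. For $l=-\infty$ it is vague convergence on $(-\infty,q(\infty))$.

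Let $W$ be a Brownian motion started at $q(x)$, with hitting times $\tau(\cdot)$. We normalize its local times by $\int_0^tf(W_u)\,du=2\int f(y)\ell^y_t\,dy$. For a string $\nu$ put
\[
S_t=\int\ell^y_t\,\nu(dy),\qquad U_r=S_{\inf\{t:\,\ell^0_t>r\}},
\]
with $0\cdot\infty=0$. If $l=-\infty$, then $U$ is a subordinator.

To define spikes, choose $\delta_n\to0$ with $s_{\ve_n}(\delta_n)\to0$. Any sequence which tends to zero slowly enough will do. Let $\Xi_n$ be the point process on $[0,\infty)\times(0,\infty)$ which records the starting time and the maximum of each excursion of $X$ from $\delta_n$ into $(\delta_n,\infty)$.

\begin{proposition}\label{p:limits}
Every scaling sequence has a subsequence along which $\nu_n$ converges to a string. Suppose that $\nu_n\to\nu$.
\begin{enumerate}[label=\alph*)]
\item For $0<x<z$, the law of $T_z$ under $\P_x$ converges weakly on $[0,\infty]$ to the law of $S_{\tau(q(z))}$.
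\item If $q(\infty)=\infty$, $l=-\infty$ and $\nu\ne0$, then $\Xi_n$ converges in law, for the vague topology, to $\sum_i\delta_{(U_{r_i},h_i)}$. Here $(r_i,h_i)$ are the points of a Poisson process with intensity $dr\,dq(h)/q(h)^2$ which is independent of $U$.
\end{enumerate}
\end{proposition}

The next theorem characterizes the conclusion of the main theorem of \cite{KL18}.

\begin{theorem}\label{t:main}
For a scaling sequence the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For some $0<x<z$, the law of $T_z$ under $\P_x$ converges to
$(1-\alpha)\delta_0+\alpha\Exp_\rho$ with $\alpha\in(0,1]$ and $\rho\in(0,\infty)$.
\item There are $c\ge0$ and $J\in(0,\infty)$ such that $\nu_n\to J^{-1}\delta_{-c}$.
\end{enumerate}
In this case the convergence in (i) holds for all $0<x<z$, with
\begin{equation}\label{e:param}
\alpha=\frac{q(z)-q(x)}{q(z)+c},\qquad\rho=\frac{J}{q(z)+c}.
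\end{equation}
\end{theorem}

The conjecture of Bauer and Bernard concerns the case $c=0$, with the time scale set by the mass of the invariant measure. In our normalization it predicts that for $\lambda^2/Z_\ve\to J\in(0,\infty)$ the law of $T_z$ under $\P_x$ converges to
\begin{equation}\label{e:BB}
\frac{q(x)}{q(z)}\,\delta_0+\Bigl(1-\frac{q(x)}{q(z)}\Bigr)\Exp_{J/q(z)}.
\end{equation}

\begin{corollary}\label{c:BB}
Suppose that $Z_\ve$ is finite for small $\ve>0$ and tends to infinity, and let $\lambda^2/Z_\ve\to J\in(0,\infty)$. Then convergence to \eqref{e:BB} holds for one pair $x<z$, or equivalently for all pairs, if and only if
\begin{equation}\label{e:P}\tag{P}
\lim_{\ve\downarrow0}\frac{m_\ve\{x:s_\ve(x)<-\eta\}}{Z_\ve}=0\qquad\text{for every }\eta>0.
\end{equation}
If \eqref{e:P} holds and $q(\infty)=\infty$, then the spikes converge to a Poisson process with intensity $J\,dt\,dq(h)/q(h)^2$.
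\end{corollary}

\begin{proof}
By \eqref{e:param}, convergence to \eqref{e:BB} is equivalent to $\nu_n\to J^{-1}\delta_0$ along all sequences in question. We have $F_n(y)\to0$ for $y>0$ and $F_n(-\infty)=Z_{\ve_n}/\lambda_n^2\to1/J$. So this convergence means $F_n(-\eta)/F_n(-\infty)\to1$ for all $\eta>0$, which is \eqref{e:P}. For the last assertion apply Proposition~\ref{p:limits} b) with $U_r=r/J$.
\end{proof}

We now turn to conditions on the coefficients. We write $H^\pm$ for the positive and negative parts of $H$.

\begin{theorem}\label{t:true}
Suppose that there are $C\ge1$ and $x_0\in(0,1)$ such that $b_1>0$ and $A>0$ on $(0,x_0]$ and
\begin{enumerate}[label=(C\arabic*)]
\item $Z_0=\infty$, and $A(x)\to\infty$, $b_2(x)/b_1(x)\to0$ as $x\downarrow0$;
\item $b_1(x)A(x)^C\le C\,b_1(y)A(y)^C$ for $0<y<x\le x_0$;
\item $A\,b_2/b_1\le H^++C$ on $(0,x_0]$.
\end{enumerate}
Then $Z_\ve$ is finite for small $\ve>0$ and tends to infinity, and \eqref{e:P} holds.
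\end{theorem}

In the usual setting only (C3) is a restriction. We call a smooth function \emph{flat} if it vanishes to infinite order at $0$.

\begin{corollary}\label{c:classes}
Let $b_1,b_2$ be continuous on $[0,\infty)$ with $b_1(0)>0=b_2(0)$, and let $\sigma(x)=O(x)$ as $x\downarrow0$. Then the conclusion of Theorem~\ref{t:true} holds in each of the following cases:
\begin{enumerate}[label=\alph*)]
\item $b_2/b_1$ is monotone near $0$;
\item $b_2(x)\int_x^1\sigma^{-2}$ is bounded above near $0$;
\item the coefficients are $C^1$ on $[0,\infty)$, and $b_2'(0)\ne0$ or $\sigma'(0)\ne0$;
\item the coefficients are $C^\infty$ on $[0,\infty)$, and $b_2$ and $\sigma$ are not both flat.
\end{enumerate}
\end{corollary}

The conditions in a) and d) cannot be dropped.

\begin{theorem}\label{t:false}
Let $b_1,b_2$ be continuous on $[0,\infty)$, with $b_1>0$, $b_2(0)=0$ and $b_2>0$ on $(0,\infty)$.
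\begin{enumerate}[label=\alph*)]
\item Suppose that $b_2/b_1$ is not monotone on any interval $(0,\delta)$. Then there are a flat $\sigma\in C^\infty([0,\infty))$, positive on $(0,\infty)$, and $\ve_n\to0$ such that $\nu_n\to\frac12(\delta_0+\delta_{-1})$ for $\lambda_n^2=Z_{\ve_n}$. For these $\ve_n$, statement (i) of Theorem~\ref{t:main} fails for every choice of $\lambda_n\to\infty$.
\item Suppose that the number of sign changes of $\ve b_1-b_2$ in $(0,1)$ is unbounded as $\ve\downarrow0$. Then $\sigma$ can be chosen, with the same regularity, such that every string is the limit of $\nu_n$ along some scaling sequence.
\end{enumerate}
\end{theorem}

Thus, for $b_1,b_2$ as in Theorem~\ref{t:false}, \emph{the limit \eqref{e:BB} holds for all noise coefficients $\sigma(x)=O(x)$ if and only if $b_2/b_1$ is monotone near $0$}.

\begin{remark}
The conjecture in \cite{BB17} comes with a list of auxiliary conditions, one of which resembles the second moment hypothesis of \cite{KL18}. We do not claim that our counterexamples meet that whole list. They show that smoothness and the signs of the coefficients are not enough, and Corollary~\ref{c:BB} says exactly what any additional conditions have to imply.
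\end{remark}

The last result holds for fixed $\ve$ and $\lambda$. Let $d_W$ be the Wasserstein distance, that is, the $L^1$ distance between distribution functions.

\begin{theorem}\label{t:rate}
Let $0<x<z$, write $s=s_\ve$ and $m=m_\ve$, and suppose that the mean passage time from the origin, $\mu=\lambda^{-2}\int_0^z(s(z)-s(y))\,m(dy)$, is finite. Put $\alpha=\E_x[T_z]/\mu$ and
\[
D=\frac1{\mu\lambda^4}\int_0^z\!\int_0^y\bigl(s(z)-s(x\vee y)\bigr)\bigl(s(y)-s(v)\bigr)\,m(dv)\,m(dy).
\]
Then
\[
e^{-1}D\le d_W\bigl(\P_x\circ T_z^{-1},\,(1-\alpha)\delta_0+\alpha\Exp_{1/\mu}\bigr)\le2D.
\]
\end{theorem}

For both classes of examples in \cite{KL18} this error has exact order $\lambda^{-2}\log(1/\ve)$; see Proposition~\ref{p:order}.

\section{An embedded Brownian motion}

We realize all the diffusions as time changes of one Brownian motion. The parameters then enter through the clock, and the clock is linear in $\nu_n$. We use the following classical facts \cite{IM65,RY99}.
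\begin{itemize}
\item The local time $\ell^y_t$ is jointly continuous, and it vanishes if $y\notin W([0,t])$. For fixed $y$, almost surely $\ell^y_t>0$ for all $t>\tau(y)$.
\item Let $y<b$. For a start at $a<b$ we have $\E[\ell^y_{\tau(b)}]=b-a\vee y$. For a start at $y$, the variable $\ell^y_{\tau(b)}$ is exponential with mean $b-y$.
\item Indexed by $\ell^0$, the positive and the negative excursions form independent Poisson processes. Positive excursions higher than $y$ occur at rate $1/y$.
\end{itemize}

\subsection{Convergence of the clock}

Write $s_n=s_{\ve_n}$ and $\eta_n=s_n(x)-q(x)$, so that $\eta_n\to0$. Put
\[
S^n_t=\int\ell_t^{y-\eta_n}\,\nu_n(dy).
\]
By the It\^o--McKean construction \cite[Chapter 5]{IM65}, we obtain $X$ under $\P_x$, up to its lifetime, by evaluating $s_n^{-1}(W+\eta_n)$ at the right-continuous inverse of $S^n$. This includes the reflecting case, in which $\nu_n$ has no mass to the left of $s_n(0+)$. In particular,
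\[
T_z=S^n_{\tau(s_n(z)-\eta_n)}.
\]

\begin{proof}[Proof of Proposition~\ref{p:limits}]
The measures $m_\ve$ are bounded on compact subsets of $(0,\infty)$ as $\ve\to0$. Hence $\nu_n\to0$ vaguely on $(0,q(\infty))$, and the first assertion follows from Helly's theorem. If $\nu_n\to\nu$, then the convergence is vague on $(l,q(\infty))$. If moreover $l>-\infty$, then the $\nu_n$-mass of each neighborhood of $l$ tends to infinity.

a) Let $b=q(z)$, $\tau_n=\tau(s_n(z)-\eta_n)$ and $I=\min_{t\le\tau(b)}W_t$. Almost surely $\tau_n\to\tau(b)$ and $I\ne l$. The functions $y\mapsto\ell_{\tau_n}^{y-\eta_n}$ converge uniformly to $y\mapsto\ell^y_{\tau(b)}$, and their supports eventually lie in any given neighborhood of $[I,b]$. If $I>l$, vague convergence gives $S^n_{\tau_n}\to S_{\tau(b)}$. If $I<l$, then $\ell^l_{\tau(b)}>0$. So these functions are eventually bounded below by a positive constant on a neighborhood of $l$, and $S^n_{\tau_n}\to\infty=S_{\tau(b)}$.

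b) The same argument gives $S^n_t\to S_t$ for every $t$. The convergence is locally uniform, because the clocks are monotone and $S$ is continuous. Also $S_t\to\infty$, since $\nu\neq0$. The excursions of $X$ above $\delta_n$ correspond to the excursions of $W$ above $\zeta_n=s_n(\delta_n)-\eta_n$, and $\zeta_n\to0$.

Fix $h>0$ and $t_0>0$. Almost surely neither $0$ nor $h$ is the value of a local extremum of $W$, and $W_{t_0}\ne0$. Only finitely many positive excursions higher than $h$ start before $t_0$. Each of them is immediately preceded and followed by negative values of $W$. Each of them also stays bounded away from $0$ between its first and its last visit to $h$. For large $n$ they are therefore in bijection with the excursions above $\zeta_n$ which exceed $h$ and start before $t_0$. The maxima agree and the starting times converge.

Since $s_n^{-1}\to q^{-1}$ locally uniformly on $(0,\infty)$, it follows that $\Xi_n$ converges almost surely to the point process of pairs $(S_g,q^{-1}(M))$. Here $g$ and $M$ are the starting time and the maximum of a positive excursion of $W$. As $\nu$ lives on $(-\infty,0]$, the process $U$ depends only on the negative excursions. A positive excursion at local time $r$ has $S_g=U_r$. The third fact above now identifies the limit.
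\end{proof}

\subsection{When the limit is exponential}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $a=q(x)$ and $b=q(z)$. If (ii) holds, then $T_z$ converges in law to $J^{-1}\ell^{-c}_{\tau(b)}$. The Brownian motion reaches $-c$ before $b$ with probability $(b-a)/(b+c)$. On this event the local time is exponential with mean $b+c$. This proves (i) and \eqref{e:param}.

Assume (i), and let $\nu$ be any subsequential limit of $\nu_n$. Then $T=S_{\tau(b)}$ has the law $(1-\alpha)\delta_0+\alpha\Exp_\rho$. Since $T$ is almost surely finite, $l=-\infty$. Kac's moment formula \cite{FP99} gives
\begin{equation}\label{e:Kac}
\E[T]=(b-a)\,\nu(\R),\qquad \E[T^2]=2(b-a)\iint(b-y\vee v)\,\nu(dy)\,\nu(dv).
\end{equation}
In particular $0<\nu(\R)<\infty$. Let $-c$ be the largest point in the support of $\nu$. Up to a null set, $T>0$ exactly when $W$ reaches $-c$ before $b$. Hence $\alpha=(b-a)/(b+c)$. The law of $T$ satisfies $\alpha\E[T^2]=2\E[T]^2$, and by \eqref{e:Kac} this reads
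\[
\iint(b-y\vee v)\,\nu(dy)\,\nu(dv)=(b+c)\,\nu(\R)^2.
\]
The integrand is at least $b+c$, and it is strictly larger if both $y$ and $v$ are less than $-c$. Therefore $\nu((-\infty,-c))=0$, so $\nu=J^{-1}\delta_{-c}$ for some $J$. By \eqref{e:param}, the numbers $c$ and $J$ are determined by $\alpha$ and $\rho$. So all subsequential limits coincide, and (ii) follows.
\end{proof}

\subsection{The error of the approximation}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
Let $Y=s(X)$, $a=s(x)$, $b=s(z)$ and $T=T_z$. Let $\nu$ be the image of $\lambda^{-2}m|_{(0,z)}$ under $s$, and put $M(r)=\nu((-\infty,r])$. The Green operator of $Y$ killed at $b$ is
\[
G\psi(y)=\int(b-y\vee v)\,\psi(v)\,\nu(dv)=\int_y^b\int_{(-\infty,r]}\psi\,d\nu\,dr.
\]
The function $\phi=G1$ is the mean of $T$. The function
\[
w(y)=\mu-\phi(y)=\int(y-v)^+\nu(dv)
\]
is nonnegative and nondecreasing, and $Gw(a)=\mu D$. Put
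\[
f(t)=\P_x(T>t)-\alpha e^{-t/\mu},\qquad R(t)=\int_t^\infty f,\qquad k(t)=\E_x[w(Y_t);\,t<T].
\]
The distance to be estimated is $\int_0^\infty|f|$. We have $R(0)=0$, $k\ge0$ and $\int_0^\infty k=\mu D$. By the Markov property,
\[
\int_t^\infty\P_x(T>r)\,dr=\E_x[\phi(Y_t);\,t<T]=\mu\P_x(T>t)-k(t).
\]
Hence $\mu f=R+k$. Since $R'=-f$, this gives
\[
R(t)=-\frac1\mu\int_0^te^{-(t-r)/\mu}k(r)\,dr.
\]
Therefore $\int|R|=\int k$, and $\int|f|\le2D$.

For the lower bound we use $\int f=0$ and $|2e^{-t/\mu}-1|\le1$. Together with the formula for $R$ and Jensen's inequality, they give
\[
\int_0^\infty|f|\ge2\int_0^\infty e^{-t/\mu}f(t)\,dt=\frac1\mu\int_0^\infty e^{-t/\mu}k(t)\,dt\ge De^{-\bar t/\mu},
\]
where $\bar t=\int tk(t)\,dt\big/\int k=G^2w(a)/Gw(a)$. It remains to show that $\bar t\le\mu$.

The $\nu$-average of $w$ over $(-\infty,r]$ is nondecreasing in $r$. The quotient $Gw(y)/\phi(y)$ is the mean of these averages over $r\in[y,b]$ with weight $M(r)\,dr$, so it is nondecreasing in $y$. As $\phi\le\mu$, we get $Gw(y)\le\mu\,Gw(a)/\phi(a)$ for $y\le a$. The same bound holds for $y\ge a$, because $Gw$ is nonincreasing. Applying $G$ yields $G^2w(a)\le\mu\,Gw(a)$.
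\end{proof}

\section{Examples}

We abbreviate $\theta=\ve b_1-b_2$. Since $V_\ve'=-\theta/\sigma^2$, we have
\begin{equation}\label{e:flux}
\int_u^v\theta\,dm_\ve=2\bigl(e^{-V_\ve(v)}-e^{-V_\ve(u)}\bigr),\qquad0<u<v.
\end{equation}

\subsection{Equations with a Poisson limit}

Condition \eqref{e:P} fails if a substantial part of the mass lies behind a high barrier of the potential $V_\ve$. Condition (C3) excludes this: once the potential is high, it keeps growing at least linearly in the variable $A$.

\begin{proof}[Proof of Theorem~\ref{t:true}]
Fatou's lemma gives $Z_\ve\to\infty$. The substitution $u=A(x)$ maps $(0,x_0]$ onto $[u_0,\infty)$ with $u_0>0$, and we regard $b_1$ and $H$ as functions of $u$. Then $H'=b_2/b_1\to0$ as $u\to\infty$, and (C3) reads $uH'\le H^++C$. Hence, almost everywhere,
\[
u\,(H^+)'\le H^++C\qquad\text{and}\qquad u\,(H^-)'\ge-C.
\]
Put
\[
G(u)=\ve u-H^+(u)-C,\qquad R(u)=\frac{u^{-2C}e^{-H^-(u)}}{b_1(u)}.
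\]
The first inequality says that $G(u)/u$ is nondecreasing. The second one, together with (C2), gives $R(v)\le CR(u)$ for $v\ge u$. Moreover $V_\ve=G+C+H^-$, and in the new variable $m_\ve$ is the measure
\[
2e^{-C}u^{2C}e^{-G(u)}R(u)\,du.
\]

Fix $K>0$. For small $\ve$ we have $G(u_0)<K$, and $G(u)\to\infty$ as $u\to\infty$. So there is $u_\ve>u_0$ with $G(u_\ve)=K$. Necessarily $u_\ve\ge K/\ve$, so the corresponding point $x_\ve$ tends to $0$. By monotonicity,
\[
G(u)\le Ku/u_\ve\quad\text{for }u\le u_\ve,\qquad G(u)\ge Ku/u_\ve\quad\text{for }u\ge u_\ve.
\]
It follows that $Z_\ve<\infty$ and
\begin{equation}\label{e:tail}
\frac{m_\ve((0,x_\ve])}{m_\ve([x_\ve,x_0])}\le C^2\,\frac{\int_K^\infty t^{2C}e^{-t}\,dt}{\int_{Ku_0/u_\ve}^Kt^{2C}e^{-t}\,dt}.
\end{equation}
On $[x_\ve,x_0]$ we have $e^{V_\ve}\le e^{K+C}(1+e^{-H})$, and this bound is integrable in $x$ by (S1). Dominated convergence gives $\int_{x_\ve}^1e^{V_\ve}\,dx\to q(1)$, that is, $s_\ve(x_\ve)\to0$. For every $\eta>0$ the set $\{s_\ve<-\eta\}$ is thus eventually contained in $(0,x_\ve]$. Letting first $\ve\to0$ and then $K\to\infty$ in \eqref{e:tail} proves \eqref{e:P}.
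\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:classes}]
Since $b_1(0)>0$ and $\sigma(x)=O(x)$, we have $A\to\infty$, and (C2) holds. The Cauchy--Schwarz inequality gives $q(1)Z_0\ge2(\int_0^11/\sigma)^2=\infty$. So (C1) holds, and only (C3) has to be checked.

In case a), either $b_2\le0$ near $0$ and there is nothing to prove, or $H$ is a concave function of $u=A(x)$ on some interval $[u_0,\infty)$. In the latter case $uH'(u)\le H(u)-H(u_0)+u_0H'(u_0)$. In case b), $Ab_2/b_1$ is bounded above near $0$. Case c) falls under a) if $b_2'(0)\ne0$, and under b) if $\sigma'(0)\ne0$. In case d), if $b_2$ is not flat, then $(b_2/b_1)'$ is not flat and has a constant sign near $0$, so a) applies. If $b_2$ is flat and $\sigma$ is not, then b) applies.
\end{proof}

Case c) contains both classes of examples of \cite{KL18}. Theorem~\ref{t:true} also allows $b_1$ to vanish at the origin. Take $b_1=x^p$, $b_2=bx^n$, $\sigma=x^k$ with $k\ge1$, $0\le p<\min(n,2k-1)$ and $q(1)<\infty$. Then $A\asymp x^{p+1-2k}$ near $0$, which gives (C2), and (C1) and (C3) follow as in case a). For $n\ne2k-1$ this family was left as a conjecture in \cite{BB17}.

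\subsection{Homodyne detection and the order of the error}

Homodyne detection of Rabi oscillations is described in \cite[Section 2.3]{BB17} by \eqref{e:SDE} on $(0,2\pi)$ with
\[
b_1(x)=1,\qquad b_2(x)=(2-\cos x)\sin x,\qquad\sigma(x)=1-\cos x.
\]
The law of $T_z$ depends only on the coefficients on $(0,z]$. Hence Corollary~\ref{c:classes} c) gives the limit \eqref{e:BB} for all $0<x<z<2\pi$, without linearizing the equation. For $z<\pi$ the following result applies as well.

\begin{proposition}\label{p:order}
Let $b_1,b_2\in C^1([0,\infty))$ with $b_1>0$, $b_2(0)=0<b_2'(0)$ and $b_2>0$ on $(0,\infty)$. Let $\sigma(y)\asymp y^k$ near $0$ for some $k\ge1$. If $\lambda^2\asymp Z_\ve$, then for fixed $x<z$ the distance in Theorem~\ref{t:rate} is of exact order $\lambda^{-2}\log(1/\ve)$.
\end{proposition}

\begin{proof}
We drop the index $\ve$ from $V$, $m$, $s$, $Z$ and write $L=\log(1/\ve)$. Constants may depend on $x$, $z$ and the coefficients. For small $\ve$, the drift $\theta$ has a single zero $y_\ve\asymp\ve$ in $(0,z\vee1]$, and $\theta(y)/(y_\ve-y)\asymp1$ there. So $V$ increases on $[y_\ve,z\vee1]$. This gives $Z\ge c/\ve$, and $m((0,x])\asymp m((0,z])\asymp Z$.

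Put $I_-(y)=e^{V(y)}m((0,y])$ and $I_+(y)=e^{V(y)}m([y,z])$. By \eqref{e:flux},
\[
I_-(y)\le\frac{C}{y_\ve-y}\quad(y<y_\ve),\qquad I_+(y)\le\frac{C}{y-y_\ve}\quad(y>y_\ve).
\]
Let $h=y_\ve^k/2$. On $[y_\ve-h,y_\ve+h]$ we have $\sigma\asymp h$, and $V$ varies by $O(1)$. Hence $I_-\le C/h$ on this interval. Therefore
\begin{equation}\label{e:log}
\int_0^{y_\ve+h}I_-+\int_{y_\ve+h}^zI_+\le CL.
\end{equation}
In particular $\mu=\lambda^{-2}\int_0^zI_-\le C\lambda^{-2}(L+Z)$. Also $\mu\ge\lambda^{-2}(s(z)-s(x))m((0,x])$, so $\mu\asymp1$.

Let $Q(r)=\int_0^re^{V(y)}m((0,y])\,m([y,r])\,dy$. Fubini's theorem shows that
\[
Q(x)\le\frac{\mu\lambda^4D}{s(z)-s(x)}\le Q(z),
\]
and \eqref{e:log} gives $Q(z)\le CZL$.

Now let $2y_\ve\le y\le(x\wedge1)/2$. On $[y,y+y^{2k-1}]$ the potential varies by $O(1)$, so $e^{V(y)}m([y,x])\ge c/y$. Furthermore
\[
m([y/2,y])\ge c\,e^{-V(y)}/y\ge c'\,m([y,z]),
\]
which implies $m((0,y])\ge c''Z$. Integrating over $y$ yields $Q(x)\ge cZL$. Thus $D\asymp\lambda^{-4}ZL\asymp\lambda^{-2}L$.
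\end{proof}

\subsection{Equations without a Poisson limit}

If $\theta$ changes sign several times, then a suitable noise coefficient produces several potential wells. We tune their masses and the barriers between them. The construction uses a separate part of the state space for each $\ve_n$.

\begin{proof}[Proof of Theorem~\ref{t:false}]
Call $k\ge1$ \emph{admissible} if for arbitrarily small $\ve>0$ there are points $1>p_1>\dots>p_{2k}>0$ with $\theta(p_j)>0$ for odd $j$ and $\theta(p_j)<0$ for even $j$. In case b) every $k$ is admissible. In case a), $k=1$ is admissible: there are arbitrarily small $p_2<p_1$ with $(b_2/b_1)(p_2)>(b_2/b_1)(p_1)$, and we take $\ve$ between these two values.

Let $(\pi_n)$ be any sequence of probability measures of the form
\begin{equation}\label{e:target}
\sum_{i=0}^kw_i\delta_{-y_i},\qquad w_i>0,\quad0=y_0<y_1<\dots<y_k,\quad k\text{ admissible}.
\end{equation}
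We construct $\sigma$ and $\ve_n\to0$ with the following property:
\begin{itemize}
\item[$(*)$] The Prokhorov distance between $\pi_n$ and the image of $Z_{\ve_n}^{-1}m_{\ve_n}|_{(0,1]}$ under $s_{\ve_n}$ tends to $0$.
\end{itemize}
We build smooth nonnegative functions $\sigma_n$ which are positive exactly on $(a_n,\infty)$, starting with $a_0=1/2$ and any such $\sigma_0$. Suppose that $\sigma_{n-1}$ is given. Write $a=a_{n-1}$, and write $\pi_n$ as in \eqref{e:target}.

\emph{Step 1: the points.} Put $p_0=a/2$. Choose $\ve=\ve_n<1/n$ and $p_1,\dots,p_{2k}$ as in the definition of admissibility, with $\ve$ so small that $\theta<0$ on $[p_0,1]$. Then $p_1<p_0$. Choose $p_{2k+1}\in(0,p_{2k})$ such that $\theta\ge\ve b_1/2$ on $(0,p_{2k+1}]$, and put $a_n=p_{2k+1}/2$. Let $R_j=[p_{j+1},p_j]$ for $0\le j\le2k$. The intervals with even $j$ will be wells, and those with odd $j$ will be barriers.

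\emph{Step 2: a family of noise coefficients.} Let $f$ be the sum of a small positive constant and a smooth nonnegative bump in $(p_0,a)$, chosen such that
\[
P(x):=\int_x^a\theta f\in[-4,-2]\qquad\text{for }x\in[p_{2k+1},p_0].
\]
Then $-4\le P\le0$ on $[p_0,a]$. We set $P=0$ on $[a,1]$.

The drift $\theta$ has opposite signs at the two ends of $R_j$. So there is a smooth $g_j\ge0$, supported in the interior of $R_j$ and consisting of one bump near each end, such that
\[
\Gamma_j(x):=(-1)^{j+1}\int_x^1\theta g_j
\]
takes values in $[0,1]$, equals $1$ on some interval, and vanishes outside $R_j$. Let $\chi\ge0$ be smooth, positive exactly on $(a_n,2a)$, and equal to $1$ on $[2a_n,3a/2]$. For $N\ge1$ and $t\in[0,5]^{2k+1}$ put
\[
\sigma_n=\sigma_{n-1}+N^{-1/2}\chi\cdot\Bigl(f+\sum_jt_jg_j\Bigr)^{-1/2}.
\]
Later steps change the noise only on $(0,2a_n)$. Hence the final $\sigma$ equals $\sigma_n$ on $[p_{2k+1},1]$.

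On $[p_{2k+1},a]$ we have $\sigma^{-2}=N(f+\sum_jt_jg_j)$. On $(a,1]$ the function $\sigma^{-2}/N$ does not depend on $t$, is bounded uniformly in $N$, and tends to $0$ pointwise as $N\to\infty$. Therefore
\begin{equation}\label{e:profile}
V_\ve/N=P+\sum_j(-1)^{j+1}t_j\Gamma_j+o(1)\qquad\text{uniformly on }[p_{2k+1},1],
\end{equation}
where the error term does not depend on $t$. In particular, the restrictions of $V_\ve$ and $\sigma$ to $R_j$ depend on $t$ only through $t_j$, and they do so continuously.

\emph{Step 3: tuning.} Let $j$ be even. By \eqref{e:profile}, the mass $m_\ve(R_j)$ is at most $e^{(4+o(1))N}$ for $t_j=0$ and at least $e^{(7-o(1))N}$ for $t_j=5$. Let $j$ be odd. Then $\int_{R_j}e^{V_\ve}$ is at most $e^{-(2-o(1))N}$ for $t_j=0$ and at least $e^{(1-o(1))N}$ for $t_j=5$. For large $N$, the intermediate value theorem thus provides $t$ with
\begin{equation}\label{e:tuned}
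m_\ve(R_{2i})=w_ie^{5N}\quad(0\le i\le k),\qquad\int_{R_{2i-1}}e^{V_\ve}=y_i-y_{i-1}\quad(1\le i\le k).
\end{equation}

The remaining contributions are small. By \eqref{e:profile}, $\int_{R_{2i}}e^{V_\ve}\le e^{-(2-o(1))N}$, and the barriers and $[p_0,1]$ have mass at most $e^{(4+o(1))N}$. By \eqref{e:flux},
\[
m_\ve((0,p_{2k+1}])\le\frac{4e^{-V_\ve(p_{2k+1})}}{\ve\min_{[0,1]}b_1}\le e^{(4+o(1))N},
\]
however $\sigma$ is continued on $(0,p_{2k+1})$. We fix $N$ so large that
\begin{equation}\label{e:small}
\begin{gathered}
\|\sigma_n-\sigma_{n-1}\|_{C^n}\le2^{-n},\qquad\sum_i\int_{R_{2i}}e^{V_\ve}\le\frac1n,\\
m_\ve\Bigl((0,1]\setminus\bigcup_iR_{2i}\Bigr)\le\frac{e^{5N}}n.
\end{gathered}
\end{equation}
The first bound can be achieved because $t$ ranges over a compact set. This completes the inductive step.

\emph{Step 4: conclusion.} The limit $\sigma=\lim\sigma_n$ is smooth, flat, and positive on $(0,\infty)$. Since $b_2\ge0$, (S1) holds. Since $\sigma(x)=O(x)$ and $b_1(0)>0$, we have $s_\ve(0+)=-\infty$ for every $\ve>0$, so (S2) holds. Also $Z_\ve\to\infty$, by Fatou's lemma and $Z_0=\infty$.

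The points $p_0=a_{n-1}/2$ tend to $0$, and $V_{\ve_n}\le0$ on $[p_0,1]$. Dominated convergence gives $s_{\ve_n}(p_0)\to0$. By \eqref{e:tuned} and \eqref{e:small}, we have $|s_{\ve_n}-s_{\ve_n}(p_0)+y_i|\le1/n$ on $R_{2i}$. Moreover, the vector of normalized masses of the wells is within $1/n$ of $(w_i)$ in $\ell^1$. This proves $(*)$.

For a), take $\pi_n=\frac12(\delta_0+\delta_{-1})$ for all $n$. A different choice of $\lambda_n$ only multiplies $\nu_n$ by a constant. Any subsequential limit is then zero, has two atoms, or has an infinite atom. So Theorem~\ref{t:main} excludes (i).

For b), let $(\pi_n)$ run through each measure \eqref{e:target} with rational $w_i$ and $y_i$ infinitely often. Taking $\lambda_n^2$ proportional to $Z_{\ve_n}$ along subsequences, we obtain every positive multiple of these measures as a limit. These multiples are dense among all strings, since monotone functions can be approximated by step functions. The set of limits along scaling sequences is closed, by a diagonal argument. Hence it contains every string.
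\end{proof}

\begin{remark}
In case a) the limit law has the atom $q(x)/q(z)$ and the mean $q(z)-q(x)$, exactly as \eqref{e:BB} predicts for $J=1$. By \eqref{e:Kac}, however, its second moment is $2(q(z)-q(x))(q(z)+\frac14)$ instead of $2(q(z)-q(x))q(z)$.
\end{remark}

\begin{remark}
Part b) applies to the smooth coefficients
\[
b_1=1,\qquad b_2(x)=e^{-1/x}\bigl(2+\sin x^{-2}\bigr).
\]
Indeed, for $\log(1/\ve)<1/x<\log(3/\ve)$ the drift is negative where the sine equals $1$ and positive where it equals $-1$. In this range $x^{-2}$ sweeps an interval of length at least $2\log3\cdot\log(1/\ve)$. Among the limits of the resulting equation is Lebesgue measure on $(-\infty,0]$. For this string $T_z$ has a limit with infinite mean, and the spikes are driven by a stable subordinator $U$ of index $1/2$.
\end{remark}

\section{Conclusion}

The hitting times of \eqref{e:SDE} converge to a mixture of $\delta_0$ and an exponential law exactly when the speed measure, viewed in natural scale, collapses to a point. If $b_1(0)>0$, this happens for all analytic coefficients with an attracting origin, and in particular for the qubit models of \cite{BB17}. For smooth coefficients it can fail, and then an arbitrary string may take the place of the point mass. Our arguments rely on the scale function and on Brownian local time. They give no information on the multidimensional problem raised in \cite{BB17,KL18}.

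\end{document}
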